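\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\bx}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\tr}{tr}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\title[Resonances for large ergodic systems]{Resonances for large one-dimensional ergodic systems: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the resonances of a discrete Schr\"odinger operator whose potential is an arbitrary bounded ergodic potential cut off to $L$ sites, as $L\to\infty$. The proportion of resonances with width of order $1/L$ is exactly the weight of the absolutely continuous spectrum, and we compute their distribution. The Lyapunov exponent bounds the number of exponentially narrow resonances. For analytic quasi-periodic potentials with positive exponent, this bound is attained on a set of lengths of logarithmic density one if and only if the frequency is not exponentially Liouville. When such an operator is also localized, its resonances locally form a finite union of folded planar lattices.

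\medskip\noindent\textsc{R\'esum\'e.}
Nous \'etudions les r\'esonances d'un long \'echantillon d'un potentiel ergodique born\'e quelconque. Le spectre absolument continu rend compte des largeurs d'ordre $1/L$, et l'exposant de Lyapunov contr\^ole les largeurs exponentiellement petites. Dans le cas quasi-p\'eriodique apparaissent une transition arithm\'etique et une structure locale de r\'eseau.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $T$ be an invertible ergodic transformation of a probability space $(\Omega,\PP)$. Let $v:\Omega\to\R$ be bounded, measurable and not almost everywhere zero. Set $V_\omega(x)=v(T^x\omega)$ and, on $\ell^2(\Z)$,
\[
(H_\omega u)(x)=u(x+1)+u(x-1)+V_\omega(x)u(x).
\]
We denote by $\Sigma$ the almost sure spectrum and by $\rho$ the Lyapunov exponent. The density of states measure is $N$, and $n$ is its derivative, which exists almost everywhere.

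Replacing $V_\omega$ by $V_\omega\one_{\bx{1,L}}$ gives an operator $H_{\omega,L}$, which describes a finite sample placed in an empty lattice. Its resolvent continues meromorphically from the upper half-plane through $(-2,2)$. The poles are the \emph{resonances}, always counted with multiplicity, and $\Gamma(z)=-\im z$ is the \emph{width} of the resonance $z$. Throughout, $I$ is a compact interval in $(-2,2)$, and
\begin{align*}
\cR_L(I)&=\{z\text{ resonance of }H_{\omega,L};\ \re z\in I,\ \Gamma(z)\le1\},\\
\cN_L(I,c)&=\#\{z\in\cR_L(I);\ \Gamma(z)\le e^{-cL}\},\qquad c>0.
\end{align*}

Klopp \cite{Kl} asked how the spectral theory of $H_\omega$ is reflected in these resonances, and he answered the question for two classes of potentials. For periodic ones the widths are of order $1/L$. For independent ones with a density they are exponentially small, and the rescaled resonances converge to a Poisson process. His proofs use Floquet theory in the first case, and spectral averaging and the Minami estimate in the second. None of these tools is available for a general ergodic potential. For quasi-periodic potentials we know only of numerical and heuristic studies, such as \cite{SOKG}.

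We treat all ergodic potentials. Two statements illustrate the results; more precise ones are given in Section~\ref{s:main}.

\subsection{When $V$ is ergodic}
Write $N=N_{ac}+N_s$, where the two terms are the expectations of the absolutely continuous and singular parts of the spectral measure of $H_\omega$ at a site. For a function $\gamma\ge0$, set
\[
\cN(I,c;\gamma)=\int_I\Big(1-\frac c{\gamma(E)}\Big)_+dN(E),
\]
the integrand being $0$ where $\gamma=0$.

\begin{Th}\label{t:A}
For every ergodic potential, the following holds as $L\to\infty$.
\begin{enumerate}
\item $L^{-1}\#\cR_L(I)\to N(I)$ in probability.
\item $\displaystyle\lim_{t\downarrow0}\limsup_{L\to\infty}\E\Big|\frac1L\#\{z\in\cR_L(I);\ \Gamma(z)\ge t/L\}-N_{ac}(I)\Big|=0$.
\item $L^{-1}\cN_L(I,c)\le\cN(I,c;\rho)+o(1)$ in probability. Equality holds if $\rho>0$ on $I$ and the spectrum in $I$ is pure point, with eigenfunctions that decay at the rate $\rho$.
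\end{enumerate}
\end{Th}

By (2), $H_\omega$ has no absolutely continuous spectrum in $I$ if and only if all but $o(L)$ of the resonances are much narrower than the mean spacing $1/L$. This is a form of Thouless' criterion that requires no assumption on the potential.

We say that the \emph{Lyapunov law} holds along an infinite set of lengths $\cL$ if, for all $I$ and $c$,
\[
L^{-1}\cN_L(I,c)\to\cN(I,c;\rho)\quad\text{in probability, as }L\to\infty\text{ in }\cL .
\]
It expresses that a state at distance $d$ from the ends of the sample has width about $e^{-2\rho d}$.

\subsection{When $V$ is quasi-periodic}
Take $\Omega=\T=\R/\Z$ and $V_\theta(x)=v(\theta+x\alpha)$, with $v$ real analytic and $\alpha$ irrational. Let $(q_j)$ be the continued fraction denominators of $\alpha$, and set
\[
\beta=\limsup_{j\to\infty}q_j^{-1}\log q_{j+1}\in[0,\infty].
\]
If $\rho$ does not vanish identically on $\Sigma\cap(-2,2)$, we show that the Lyapunov law holds along a set of logarithmic density one if and only if $\beta=0$. For the almost Mathieu operator we can also say what replaces it.

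\begin{Th}\label{t:B}
Let $v(\theta)=2g\cos2\pi\theta$ with $g>0$, and let $\alpha$ be irrational.
\begin{enumerate}
\item If $g<1$, then $N_{ac}=N$: a typical width is of exact order $1/L$.
\item If $g\ge1$, then $N_{ac}=0$: a typical width is $o(1/L)$. Moreover,
\[
\liminf_{L\to\infty}\frac1L\,\E\,\cN_L(I,c)=\cN\big(I,c;(\log g-\beta)_+\big).
\]
If $\beta=0$, the Lyapunov law holds along all lengths.
\end{enumerate}
\end{Th}

Thus exponentially narrow resonances occur in positive proportion for all large $L$ exactly when $\log g>\beta$. Apart from the borderline case, this is the condition for pure point spectrum \cite{AYZ,JL}.

\section{The main results}\label{s:main}
For $|\re z|<2$, let $w=w(z)$ be the root of $w+w^{-1}=z$ with $\im w<0$. It is holomorphic, it satisfies $w(\bar z)=1/\overline{w(z)}$, and $|w|<1$ when $\im z>0$. For $x\in\bx{1,L}$ we put $d(x)=\min(x,L-x)$. A sequence of random variables is \emph{tight} if it is bounded in probability.

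\subsection{The density of the resonances}
\begin{Th}\label{t:weyl}
One has $L^{-1}\#\cR_L(I)\to N(I)$ in probability, and $\sum_{z\in\cR_L(I)}\Gamma(z)$ is tight.
\end{Th}

\subsection{Resonances of width of order $1/L$}
Let $m_+(z,\omega)$ be the Green function at $(1,1)$ of $H_\omega$ restricted to $\{x\ge1\}$. Let $m_-(z,\omega)$ be the Green function at $(0,0)$ of $H_\omega$ restricted to $\{x\le0\}$. At real energies we take boundary values from above. The reflection coefficients of the two half-infinite samples are
\[
r_\pm=\frac{w+m_\pm}{1+wm_\pm}.
\]
For almost every $E\in(-2,2)$ with $\rho(E)=0$, we shall see that $0<n(E)<\infty$ and that $0<|r_\pm(E,\omega)|<1$ almost surely. For such $E$, define
\begin{equation}\label{e:h}
h_L(E)=\frac1{2\pi n(E)}\log\frac1{|r_+(E,\omega)\,r_-(E,T^L\omega)|}.
\end{equation}
By stationarity, both $h_L(E)$ and $1/h_L(E)$ are tight.

\begin{Th}\label{t:local}
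For Lebesgue almost every $E\in(-2,2)$, and every $\phi\in C_c(\{\im z<0\})$, the following limits hold in probability. The sums over $z$ run over the resonances.
\begin{enumerate}
\item If $\rho(E)=0$, there are real random variables $s_L$, independent of $\phi$, such that
\[
\sum_z\phi(L(z-E))-\sum_{k\in\Z}\phi\Big(s_L+\frac k{n(E)}-ih_L(E)\Big)\to0 .
\]
\item If $\rho(E)>0$, then $\sum_z\phi(L(z-E))\to0$.
\end{enumerate}
\end{Th}

Point (1) is the analogue for resonances of the clock spacing theorem of Avila, Last and Simon \cite{ALS}. It says nothing about null sets of energies, although these may carry all of $N$. The next theorem covers them too.

\begin{Th}\label{t:global}
For every bounded continuous $\phi$ on $I\times[0,\infty)$, in probability,
\[
\frac1L\sum_{z\in\cR_L(I)}\phi(\re z,L\Gamma(z))-\int_I\phi(E,h_L(E))\,dN_{ac}(E)-\int_I\phi(E,0)\,dN_s(E)\to0 .
\]
\end{Th}

A related characterization of the absolutely continuous spectrum, by conductances, is proved in \cite{BJLP}.

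\subsection{Exponentially narrow resonances}
\begin{Th}\label{t:upper}
For every ergodic potential, $\big(L^{-1}\cN_L(I,c)-\cN(I,c;\rho)\big)_+\to0$ in probability. For each $\eps>0$, with probability tending to one, every $z\in\cR_L(I)$ satisfies $\Gamma(z)\ge\exp(-(\max_I\rho+\eps)L)$.
\end{Th}

Let $\gamma$ be a bounded measurable function on $I$. A solution $\psi$ at energy $\lambda\in I$ is called \emph{$(\eps,L)$-localized at $x$}, with rate $\gamma$, if
\begin{equation}\label{e:loc}
|\psi(y)|\le e^{-\gamma(\lambda)|y-x|+\eps L}\qquad\text{for }|y-x|\le L+1 .
\end{equation}
The \emph{center} of a normalized eigenfunction is the leftmost maximum of its modulus. Eigenvalues are simple, and eigenfunctions can be enumerated measurably \cite{GK}. We use the following condition along a set of lengths $\cL$.

\smallskip\noindent
$(\mathrm{Loc}_\gamma)$ The rate $\gamma$ is positive on $I$, and the spectrum in $I$ is almost surely pure point. For each $\eps>0$, the expected number of eigenfunctions with eigenvalue in $I$ and center $0$ that are not $(\eps,L)$-localized at $0$ tends to zero along $\cL$.

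\smallskip
The last requirement holds along all lengths if every eigenfunction satisfies $\limsup_{|y|\to\infty}|y|^{-1}\log|\psi(y)|\le-\gamma(\lambda)$. This follows from \eqref{e:transport} below and dominated convergence. For example, $(\mathrm{Loc}_\rho)$ holds for all bounded non-constant i.i.d.\ potentials \cite{B7}.

Let $\cP_L(I)$ be the set of eigenfunctions of $H_\omega$ with eigenvalue in $I$ and center in $\bx{1,L}$.

\begin{Th}\label{t:match}
Assume $(\mathrm{Loc}_\rho)$ along $\cL$. There is a sequence $\eps_L\to0$ for which the following holds with probability at least $1-\eps_L$, for $L\in\cL$. After deleting at most $\eps_LL$ elements from each of $\cP_L(I)$ and $\cR_L(I)$, there is a bijection $\psi\mapsto z$ between them such that
\[
e^{-2\rho(\lambda)d(x)-\eps_LL}\le\Gamma(z)\le|z-\lambda|\le e^{-2\rho(\lambda)d(x)+\eps_LL}.
\]
Here $\lambda$ is the eigenvalue and $x$ the center of $\psi$.
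\end{Th}

No hypothesis on the spacing of the eigenvalues is needed. For periodic potentials and for i.i.d.\ potentials with a density, \cite{Kl} contains finer information than these general theorems give.

\subsection{The quasi-periodic case}
Let $v$ be real analytic on $\T$ and $\alpha$ irrational. Then $\rho$ is continuous \cite{BJ}. The logarithmic density of a set $\cL$ is the limit of $(\log X)^{-1}\sum_{L\in\cL,\,L\le X}L^{-1}$ as $X\to\infty$.

\begin{Th}\label{t:arith}
\begin{enumerate}
\item If $\beta=0$, the Lyapunov law holds along a set of logarithmic density one.
\item If $\beta>0$, there is a set $\cL'$ of upper logarithmic density one along which Theorem~\ref{t:upper} holds with $(\rho-\beta)_+$ in place of $\rho$.
\end{enumerate}
\end{Th}

Together, (1) and (2) give the equivalence announced in the introduction. Point (1) makes no assumption on the spectral type. When the spectrum is pure point, we can also describe the resonances locally.

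\begin{Th}\label{t:lattice}
Assume that $\beta=0$, that $\rho>0$ on $I$, and that the spectrum in $I$ is pure point for almost every $\theta$. Then $(\mathrm{Loc}_\rho)$ holds along a set of logarithmic density one.

For almost every $E\in I$ there are finitely many phases $\theta_i(E)$ and slopes $s_i(E)\ne0$, with $\sum_i|s_i(E)|^{-1}=n(E)$, that have the following property. Along any set where $(\mathrm{Loc}_\rho)$ holds, and for every $\phi\in C_c(\R^2)$,
\begin{multline*}
\sum_{z\in\cR_L(I)}\phi\Big(L(\re z-E),\frac{-\log\Gamma(z)}{\rho(E)L}\Big)\\
-\sum_i\sum_{x=1}^L\sum_{k\in\Z}\phi\Big(s_iL(\theta+x\alpha+k-\theta_i),\frac{2d(x)}L\Big)\longrightarrow0
\end{multline*}
in measure with respect to $(E,\theta)\in I\times\T$.
\end{Th}

Each index $i$ contributes a piece of an affine lattice, folded at the middle of the sample. These lattices take the place of the Poisson process of the random case. The hypotheses hold at large coupling for almost every $\alpha$ \cite{BG}. They also hold for the almost Mathieu operator with $g>1$ and $\beta=0$, and in that case no length has to be excluded \cite{Ji,JL}.

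We leave two questions open. One is whether lengths really must be excluded in Theorem~\ref{t:arith}(1). The other is the exact size of typical widths on the singular spectrum where $\rho=0$; we only place them between $e^{-o(L)}$ and $o(1/L)$.

\subsection{Outline of the paper}
Section~\ref{s:bw} proves a Breit--Wigner formula whose remainder stays bounded in probability as $L\to\infty$. Formulas of this type are classical \cite{DZ}. Counting resonances of disordered samples through the logarithm of the reflection coefficient is also the method of \cite{FM,Fy}.

Section~\ref{s:ac} combines an exact equation for the resonances with Kotani theory. The main difficulty is to exclude large clusters of resonances at depth $1/L$. We show that such a cluster makes one end of the sample almost reflectionless, and that this cannot happen for many different positions of that end.

In Section~\ref{s:narrow}, narrow resonances are detected as concentration of spectral measure on small sets. The lower bound is a quasimode argument in the spirit of \cite{St}.

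Section~\ref{s:qp} extends the interpolation method of Jitomirskaya \cite{Ji} to arbitrary analytic potentials, in order to bound the number of singular sites. Related bounds, obtained by counting zeros, appear in \cite{GS}. The case $\beta>0$ uses periodic approximation, as in Gordon's lemma \cite{Go}.

\section{The characteristic equation and a Breit--Wigner formula}\label{s:bw}
\subsection{The characteristic equation}
Let $L\ge2$. Let $H^D$ be the restriction of $H_\omega$ to $\bx{1,L}$, and let $\Pi$ be the projection onto the sites $1$ and $L$. Set
\[
A(z)=H^D+w(z)\Pi-z,\qquad f(z)=\det A(z).
\]
For $\im z>0$, $A(z)^{-1}$ is the compression of $(H_{\omega,L}-z)^{-1}$ to the sample. The resonances $z_j=E_j-i\Gamma_j$ in the strip $|\re z|<2$ are the zeros of $f$; see \cite[Section 2]{Kl}. Since $w^Lf$ is a polynomial of degree at most $2L$ in $w$, there are at most $2L$ of them. One has
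\begin{equation}\label{e:diss}
-\im\langle u,A(z)u\rangle=|\im w|\,\|\Pi u\|^2+\im z\,\|u\|^2 .
\end{equation}
A solution of $A(z)u=0$ with $u(1)=0$ vanishes. Hence $f$ has no zero in $\{\im z\ge0\}$, and \eqref{e:diss} gives
\begin{equation}\label{e:corner}
\|\Pi A(z)^{-1}\Pi\|\le|\im w|^{-1}\qquad(\im z\ge0).
\end{equation}
Consequently, locally uniformly in $\{|\re z|<2,\ \im z\ge0\}$,
\begin{equation}\label{e:logder}
f'/f=\tr\big(A^{-1}(w'\Pi-1)\big)=-\tr A^{-1}+O(1).
\end{equation}

Let $\mu_x$ be the spectral measure of $H_{\omega,L}$ at the site $x$, and let $\nu_L=\sum_{x=1}^L\mu_x$. On $(-2,2)$, the measure $\nu_L$ has density $\pi^{-1}\im\tr A(E)^{-1}$. The $k$-th moment of $\mu_x$ is that of $H_\omega$ as soon as $d(x)>k$. By the ergodic theorem, almost surely,
\begin{equation}\label{e:equi}
\frac1L\sum_{x=1}^L\delta_{x/L}\otimes\mu_x\longrightarrow ds\otimes dN\quad\text{weakly on }[0,1]\times\R.
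\end{equation}
Recall that $N$ has no atoms.

Finally, define
\begin{equation}\label{e:S}
S(z)=\frac{\overline{f(\bar z)}}{f(z)}=\frac{\det(H^D+w^{-1}\Pi-z)}{f(z)}=\det\big(1+(w^{-1}-w)\Pi A(z)^{-1}\Pi\big).
\end{equation}
This function has zeros $\bar z_j$ and poles $z_j$, and $|S(\bar z)|=1/|S(z)|$.

\subsection{The Breit--Wigner formula}
Fix a smooth function $\chi$ with compact support in the strip, such that $0\le\chi\le1$, $\chi(\bar z)=\chi(z)$, and $\chi=1$ near $I+i[-1,1]$.

\begin{Pro}\label{p:bw}
There is a tight sequence $C_L$ such that $\sum_j\chi(z_j)\Gamma_j\le C_L$ and, for $z$ in a fixed complex neighborhood of $I$,
\begin{equation}\label{e:jensen}
\Big|\log|S(z)|-\sum_j\chi(z_j)\log\frac{|z-\bar z_j|}{|z-z_j|}\Big|\le C_L|\im z|.
\end{equation}
Moreover, for $E$ in a fixed real neighborhood of $I$,
\begin{equation}\label{e:bw}
\Big|\frac{d\nu_L}{dE}-\sum_j\chi(z_j)\frac{\Gamma_j}{\pi|E-z_j|^2}\Big|\le C_L .
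\end{equation}
\end{Pro}

\begin{proof}
Put $u=\log|S|$. We first show that $\|u\|_{L^1(\operatorname{supp}\chi)}$ is tight.

Fix $z$ with $\im z>0$. By the Combes--Thomas estimate, the block $\Pi(H^D-z)^{-1}\Pi$ differs by $o(1)$ from $\operatorname{diag}(m_+(z,\omega),m_-(z,T^L\omega))$. Therefore
\[
S(z)=w^{-2}r_+(z,\omega)\,r_-(z,T^L\omega)+o(1).
\]
A Weyl function determines its potential. So $r_\pm(\cdot,\omega)\equiv0$ only if $V_\omega$ vanishes on a half-line, and this has probability zero. By Fubini's theorem, we can choose a point $z_0$ in the strip, with $\im z_0$ as large as we like, such that $r_\pm(z_0,\omega)\neq0$ almost surely. Then $u(z_0)$ is tight.

By \eqref{e:corner}, $u$ is subharmonic and bounded above by a constant $C$ on the closure of any rectangle $(-a,a)+i(0,b)$ with $a<2$. Choose one that contains $z_0$ and the upper half of $\operatorname{supp}\chi$, with $z_0$ above $\operatorname{supp}\chi$. Apply the subharmonic inequality at $z_0$ in the smaller rectangles $(-a,a)+i(y,b)$. Their harmonic measures have a density bounded below on the middle part of the bottom side. Hence the integral of $C-u$ over each horizontal section of $\operatorname{supp}\chi$ with $y\ge0$ is at most $C'(C-u(z_0))$. As $u(\bar z)=-u(z)$, the claim follows.

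Now $\Delta u=2\pi\sum_j(\delta_{\bar z_j}-\delta_{z_j})$. Testing this against $\chi(z)\im z$ bounds $\sum_j\chi(z_j)\Gamma_j$. Next, convolve
\[
\Delta(\chi u)=\chi\Delta u+2\operatorname{div}(u\nabla\chi)-u\Delta\chi
\]
with $(2\pi)^{-1}\log|\cdot|$. Near $I$, this shows that the difference in \eqref{e:jensen} is harmonic, with gradient $O(\|u\|_{L^1})$. It vanishes on the real axis, which proves \eqref{e:jensen}.

On the real axis, $\partial_yu=2\im(f'/f)$. Differentiating the harmonic difference in $y$ and using \eqref{e:logder} gives \eqref{e:bw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weyl}]
The tightness is contained in Proposition~\ref{p:bw}. It also shows that all but $C_L\sqrt L$ of the resonances in $\cR_L(I)$ have $\Gamma_j\le L^{-1/2}$. Apply the proposition to a larger interval and integrate \eqref{e:bw} against $\phi\in C_c(-2,2)$. This gives
\[
\int\phi\,d\nu_L=\sum_{\Gamma_j\le1}\phi(E_j)+o(L)\quad\text{in probability},
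\]
and we conclude by \eqref{e:equi}.
\end{proof}

\section{Resonances of width of order $1/L$}\label{s:ac}
\subsection{Facts from Kotani theory}
We use the following results \cite{Si,Ko,Da}. For $\im z>0$, one has $\E\log|m_\pm(z)|=-\rho(z)$. For almost every $E$ with $\rho(E)=0$, the nontangential limits of $m_\pm$ exist almost surely and satisfy
\begin{equation}\label{e:kotani}
\im m_\pm(E)>0,\qquad m_-(E)=\frac1{\overline{m_+(E)}},\qquad\E\frac1{\im m_\pm(E)}=2\pi n(E)<\infty .
\end{equation}
Moreover, $dN_{ac}=\one_{\{\rho=0\}}\,n\,dE$.

At these energies in $(-2,2)$, $|r_\pm|<1$ because $\im m_\pm>0$. Also $r_\pm\neq0$ for almost all $(E,\omega)$, by boundary uniqueness for the nonzero function $w+m_\pm$.

By the Thouless formula, $\rho(z)$ is the real part of $\int\log(\lambda-z)\,dN(\lambda)$. The derivative of this integral has nontangential limits almost everywhere, with imaginary part $-\pi n(E)$. Where $\rho(E)=0$, the limit must be purely imaginary, since $\rho\ge0$. Thus, for almost every such $E$,
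\begin{equation}\label{e:slope}
\rho(z)/\im z\to\pi n(E)\quad\text{as }z\to E\text{ nontangentially.}
\end{equation}

\subsection{The proof of Theorem~\ref{t:local}}
Let $\im z=\eta>0$ and write $m^x_\pm=m_\pm(z,T^x\omega)$. The solutions $u_\pm$ that are square summable at $\pm\infty$ satisfy $m^x_+=-u_+(x+1)/u_+(x)$ and $m^x_-=-u_-(x)/u_-(x+1)$.

By \eqref{e:S}, $\bar z$ is a resonance if and only if some nonzero solution satisfies $wu(0)=u(1)$ and $wu(L+1)=u(L)$. In the basis $u_\pm$ this condition becomes, with multiplicities,
\begin{equation}\label{e:exact}
\sigma_L(z):=\frac{(w+m^0_+)(w+m^L_-)}{(1+wm^0_-)(1+wm^L_+)}=\prod_{x=0}^{L-1}m^x_+\prod_{x=1}^Lm^x_-=:\tau_L(z).
\end{equation}
The eigenvalue equation gives $\im m^x_\pm=|m^x_\pm|^2(\eta+\im m^{x\pm1}_\pm)$. Put $Y^x_\pm=\eta^{-1}\log(1+\eta/\im m^x_\pm)$. Then $\E Y^x_\pm=2\rho(z)/\eta$, and
\begin{equation}\label{e:tau}
|\tau_L|^2=\frac{\im m^0_+\,\im m^L_-}{\im m^0_-\,\im m^L_+}\exp\Big(-\eta\sum_{x=1}^L(Y^x_++Y^{x-1}_-)\Big).
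\end{equation}
From now on $z=E+t/L$, where $t$ ranges over a compact subset of the upper half-plane. By stationarity, $m^0_\pm$ and $m^L_\pm$ differ from their boundary values at $E$ by $o(1)$ in probability, uniformly in $t$.

Suppose $\rho(E)=0$. As $z\to E$, $Y^0_\pm$ converges almost surely to $1/\im m_\pm(E)$. By \eqref{e:kotani} and \eqref{e:slope}, the means converge as well, so the convergence holds in $L^1(\PP)$. By the ergodic theorem, the exponent in \eqref{e:tau} tends to $-4\pi n(E)\im t$ in $L^1(\PP)$, uniformly in $t$.

The relation $m_-=1/\overline{m_+}$ gives
\[
\frac{\im m_+}{\im m_-}=|m_+|^2,\qquad|1+wm_\mp|=\frac{|1+wm_\pm|}{|m_\pm|}.
\]
So the prefactor in \eqref{e:tau} is asymptotic to $|m^0_+m^L_-|^2$, and $|\sigma_L|$ is asymptotic to $|r_+(E,\omega)r_-(E,T^L\omega)|\,|m^0_+m^L_-|$. Therefore
\[
\log|\tau_L/\sigma_L|(E+t/L)+2\pi n(E)\big(\im t-h_L(E)\big)\to0
\]
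in $L^1_{\rm loc}(dt)$, in probability. With probability tending to one this function is harmonic on any given compact set, so the convergence is locally uniform. Taking harmonic conjugates, we get a real $s_L$ such that
\[
(\tau_L/\sigma_L)(E+t/L)=e^{2\pi in(E)(t-s_L-ih_L(E))}(1+o(1)).
\]
Rouch\'e's theorem and \eqref{e:exact} give (1).

Suppose $\rho(E)>0$. By Oseledets' theorem, there is almost surely a solution $u$ at energy $E$ that is square summable at $+\infty$. For almost every $E$ we have $u(0)\neq0$ almost surely, since a half-line operator has only countably many eigenvalues. The spectral measure $\mu_+$ associated with $m_+$ then satisfies
\[
X_+:=\int(\lambda-E)^{-2}d\mu_+(\lambda)=|u(0)|^{-2}\sum_{x\ge1}|u(x)|^2<\infty,
\]
and the same holds on the left. It follows that $m_\pm(E)$ is real and finite, and that $c\le\im m_\pm(z)/\eta\le CX_\pm$.

So the prefactor in \eqref{e:tau} is tight. The exponent is at most $-\sum_{x=1}^L\log(1+c'/X_+(T^x\omega))$, which tends to $-\infty$. Hence $\tau_L\to0$ in probability, uniformly in $t$. On the other hand, $1/\sigma_L$ is tight, because $|w+m|\ge|\im w|$ for real $m$. Thus \eqref{e:exact} has no solution, with probability tending to one. This proves (2).\qed

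\subsection{Large clusters are rare}
Let $M_{[a,b]}(z)$ be the transfer matrix that sends $(u(a),u(a-1))$ to $(u(b+1),u(b))$. Fix $0<t_0<t_1$ and cover $I$ by adjacent intervals $W$ of length $1/L$. Let $p(W)$ be the number of resonances with $\re z\in W$ and $t_0\le L\Gamma(z)\le t_1$.

\begin{Le}\label{l:ui}
$\displaystyle\lim_{K\to\infty}\limsup_{L\to\infty}\frac1L\,\E\sum_Wp(W)\one_{\{p(W)\ge K\}}=0$.
\end{Le}

\begin{proof}
The sum is at most $2L$, so we may discard the samples for which $C_L>\sqrt L$.

\emph{Step 1: a large cluster makes one end almost reflectionless.}
Let $\zeta=\zeta_W$ be the point at height $1/L$ above the center of $W$, and set
\[
\mathfrak n(W)=\frac1L\im\tr A(\zeta)^{-1}=\int\frac{L^{-2}\,d\nu_L(\lambda)}{|\lambda-\zeta|^2}.
\]
Suppose $p(W)\ge K\ge1$. By \eqref{e:bw}, the density of $\nu_L$ on $W$ is at least $cLp(W)$. So $\im\tr A^{-1}\ge c'Lp(W)$ on the segment from $\re\zeta$ to $\zeta$. In particular,
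\begin{equation}\label{e:pn}
p(W)\le C\,\mathfrak n(W).
\end{equation}
Integrating \eqref{e:logder} along the same segment gives $|f(\zeta)|\ge ce^{cK}|f(\re\zeta)|$. By Cramer's rule, $A^{-1}(1,L)=\pm1/f$. With \eqref{e:corner}, we obtain $|A(\zeta)^{-1}(1,L)|\le Ce^{-cK}$.

Moreover, \eqref{e:jensen} gives $|S(\zeta)|\le Ce^{-cK}$. Put $R_x=1+(w^{-1}-w)A^{-1}(x,x)$ for $x=1,L$. By \eqref{e:S},
\[
S=R_1R_L-(w^{-1}-w)^2A^{-1}(1,L)^2 .
\]
Hence $\min(|R_1(\zeta)|,|R_L(\zeta)|)\le Ce^{-cK}$, with a smaller $c$.

Call $W$ \emph{matched} if $p(W)\ge K$ and this minimum is attained by $R_1$. Reflecting the sample exchanges its two ends and replaces $T$ by $T^{-1}$. It is therefore enough to bound the contribution of the matched intervals.

For a matched $W$, extend $u=A(\zeta)^{-1}\delta_1$ by $u(0)=wu(1)-1$ and $u(L+1)=wu(L)$. Then $u$ solves the equation at energy $\zeta$ on $\bx{1,L}$. With $e=(w,1)$,
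\begin{equation}\label{e:matched}
(u(1),u(0))=\frac e{w^2-1}+O(e^{-cK}),\qquad(u(L+1),u(L))=O(e^{-cK}).
\end{equation}

\emph{Step 2: few positions of the sample are matched.}
Fix $D$ and consider the samples $\bx{k+1,k+L}$ for $0\le k<D$. Suppose $W$ is matched for two of them, $k<k'$. The two solutions of Step~1 have a constant Wronskian on the common part of the samples. Evaluating it at $k+L$ and at $k'$, and using \eqref{e:matched}, we get
\[
|Q_{k,k'}(\zeta_W)|\le C_De^{-cK},\qquad\text{where }Q_{k,k'}(z)=\det\big(M_{[k+1,k']}(z)e,\,e\big).
\]
The function $Q_{k,k'}$ is holomorphic in the strip and does not depend on $L$. If it vanishes identically, the half-line potential $V_\omega\one_{\bx{k+1,k'}}$ has the free Weyl function $-w$, and so it is zero.

Consequently there are a finite set $Z(\omega)$ and positive numbers $\delta_K(\omega)$, tending to $0$ as $K\to\infty$, with the following property. For large $L$, if $W$ is at distance more than $\delta_K$ from $Z$, then $V_\omega$ vanishes between any two values of $k$ for which $W$ is matched. There are then at most $1+\ell_D$ such values, where $\ell_D$ is the length of the longest run of zeros of $V_\omega$ in $\bx{1,D}$. By the ergodic theorem, $\ell_D/D\to0$ almost surely.

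\emph{Step 3: averaging over the position.}
Let $p_k$ and $\mathfrak n_k$ refer to the $k$-th sample. Shifting the sample is a perturbation of rank at most $2D$, so $|\mathfrak n_k(W)-\mathfrak n(W)|\le CD$. If $K$ is large compared with $D$, then \eqref{e:pn} shows that $p_k(W)\ge K$ implies $p_k(W)\le C\mathfrak n(W)$, with $C$ independent of $D$.

We have $\sum_W\mathfrak n(W)\le CL$. By \eqref{e:equi}, the intervals within distance $\delta_K$ of $Z$ contribute at most $CL\big(N(Z+[-2\delta_K,2\delta_K])+o(1)\big)$ to this sum. By stationarity, we may average over $k$. This gives
\[
\limsup_{L\to\infty}\frac1L\,\E\!\!\sum_{W\text{ matched}}\!\!p(W)\le C\,\E\Big[\frac{1+\ell_D}D+N\big(Z+[-2\delta_K,2\delta_K]\big)\Big].
\]
Let $K\to\infty$, using that $N$ has no atoms, and then let $D\to\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:global}}
First let $\phi$ have compact support in $\mathring I\times(0,\infty)$. Let $\kappa$ be a continuous, compactly supported probability density, and put
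\[
F_L(E)=\sum_z\kappa(L(\re z-E))\,\phi(\re z,L\Gamma(z)).
\]
Then $\int F_L\,dE=L^{-1}\sum_z\phi(\re z,L\Gamma(z))$. By Theorem~\ref{t:local},
\[
F_L(E)-\one_{\{\rho(E)=0\}}\,\phi(E,h_L(E))\sum_k\kappa\big(s_L+k/n(E)\big)\to0
\]
in measure for $dE\otimes d\PP$. The functions $F_L$ are uniformly integrable by Lemma~\ref{l:ui}, and the second term is $O(1+n(E))$. So the convergence holds in $L^1$.

The sum over $k$ differs from $n(E)$ by at most the total variation of $\kappa$, which we may take arbitrarily small. This proves the theorem for such $\phi$.

By Theorem~\ref{t:weyl}, no mass escapes to $L\Gamma=\infty$, and the distribution of the real parts converges to $N$. Since $h_L$ and $1/h_L$ are tight, the remaining mass converges to $N_s\otimes\delta_0$.\qed

\section{Exponentially narrow resonances}\label{s:narrow}
In this section $I'\subset(-2,2)$ is a compact interval that contains $I$ in its interior, and $I_\eps=I+[-\eps,\eps]$.

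\subsection{The upper bound}
Let $\Theta_x(E)=\min(\|M_{[1,x]}(E)\|,\|M_{[x,L]}(E)\|)$. For real $E$, one has $\im A^{-1}=|\im w|A^{-1}\Pi(A^{-1})^*$. The vectors $A^{-1}\delta_1$ and $A^{-1}\delta_L$ extend to solutions on the sample, as in the proof of Lemma~\ref{l:ui}. By \eqref{e:corner}, their Cauchy data are bounded at both ends. Hence
\begin{equation}\label{e:dens}
\frac{d\mu_x}{dE}\le C\,\Theta_x(E)^2\qquad(E\in I',\ 1\le x\le L).
\end{equation}

\begin{Pro}\label{p:upper}
Let $\gamma\ge0$ be continuous on $I'$. Assume that, for all $c,\eps>0$, with probability tending to one along $\cL$,
\begin{equation}\label{e:growth}
\Theta_x(E)\le e^{\gamma(E)d(x)+\eps L}
\end{equation}
for all $x$ and all $E\in I'$ within distance $e^{-cL}$ of a resonance. Then Theorem~\ref{t:upper} holds along $\cL$ with $\gamma$ in place of $\rho$.
\end{Pro}

\begin{proof}
Let $U$ be the union of the intervals of radius $Le^{-cL}$ centered at the real parts of the resonances counted by $\cN_L(I,c)$. Then $|U|\le4L^2e^{-cL}$, and \eqref{e:bw} gives $\cN_L(I,c)\le\nu_L(U)+o(L)$ in probability.

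The bound \eqref{e:growth}, with $c/2$ in place of $c$, applies on $U$. By \eqref{e:dens}, the pairs $(x,E)$ with $2\gamma(E)d(x)\le(c-3\eps)L$ contribute $o(1)$ to $\nu_L(U)$. By \eqref{e:equi}, the other pairs contribute at most $L\big(\cN(I_\eps,c-3\eps;\gamma)+o(1)\big)$. Letting $\eps\to0$ gives the first assertion.

If $z\in\cR_L(I)$ has $\Gamma(z)\le e^{-\eps L}$, evaluate \eqref{e:bw} at $E=\re z$. This gives
\[
\frac1{\pi\Gamma(z)}\le C_L+CL\,e^{(\gamma(E)+2\eps)L},
\]
which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $\gamma>\rho$ be continuous. Each $E_0\in I'$ has a neighborhood $J$ and an integer $k$ such that
\[
\E F<k\inf_J\gamma,\qquad\text{where }F=\sup_{E\in J}\log\|M_{[1,k]}(E)\| .
\]
Cut $\bx{1,x}$ into blocks of length $k$ in the $k$ possible ways, and average. We get
\begin{equation}\label{e:subadd}
\sup_{E\in J}\log\|M_{[1,x]}(E)\|\le\frac1k\sum_{y=0}^{x-1}F(T^y\omega)+O(k).
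\end{equation}
The ergodic theorem and the compactness of $I'$ give $\|M_{[1,x]}(E)\|\le C_\omega e^{\gamma(E)x}$ for all $E\in I'$ and $x\ge1$. The same argument for $T^{-1}$ bounds $M_{[x,L]}$, with a constant that depends on $T^L\omega$ and is therefore tight.

Thus \eqref{e:growth} holds. Since $\rho$ is upper semicontinuous, we may let $\gamma$ decrease to $\rho$.
\end{proof}

\subsection{From approximate eigenfunctions to resonances}
\begin{Le}\label{l:quasi}
Let $(\psi_k)$ be a family of at most $L^2$ orthonormal vectors of $\ell^2(\Z)$, with $H_\omega\psi_k=\lambda_k\psi_k$ on $\bx{1,L}$ and $\lambda_k\in I$. Suppose that
\[
|\psi_k(x)|^2\le\eta_k\quad\text{for }x\in\{0,1,L,L+1\},\qquad0<\eta_k\le L^{-10}.
\]
If $L$ is large and $C_L\le L$, then the union of the discs $|z-\lambda_k|\le L^8\eta_k$ contains at least $\sum_k\|\one_{\bx{1,L}}\psi_k\|^2-1$ resonances.
\end{Le}

\begin{proof}
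Let $\varphi_k=\one_{\bx{1,L}}\psi_k$, and write $\mu_\varphi$ for the spectral measure of a vector $\varphi$ relative to $H_{\omega,L}$. Since $\sum_k|\varphi_k\rangle\langle\varphi_k|\le\one_{\bx{1,L}}$, we have $\nu_L\ge\sum_k\mu_{\varphi_k}$.

The vector $g_k=(H_{\omega,L}-\lambda_k)\varphi_k$ is supported on the four sites $0,1,L,L+1$, and $\|g_k\|^2\le4\eta_k$. The spectral densities at these sites are bounded on $I'$. At $1$ and $L$ this is \eqref{e:corner}. At $0$ the Green function equals $-w+w^2A^{-1}(1,1)$, and $L+1$ is similar.

Let $J_k$ be the interval with center $\lambda_k$ and radius $L^3\eta_k$. Then
\[
\mu_{\varphi_k}(\R\setminus J_k)=\int_{\R\setminus J_k}\frac{d\mu_{g_k}(E)}{(E-\lambda_k)^2}\le CL^{-3}.
\]
So $U=\bigcup_kJ_k$ satisfies $\nu_L(U)\ge\sum_k\|\varphi_k\|^2-C/L$.

Now integrate \eqref{e:bw} over $U$. A resonance inside the discs contributes at most $1$. A resonance outside them contributes at most $\sum_k|J_k|/(\pi\operatorname{dist}(z_j,J_k))\le L^{-3}$, and there are at most $2L$ of these. The remainder contributes $C_L|U|=O(L^{-4})$.
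\end{proof}

\subsection{The localized regime}
Suppose the spectrum in $I$ is pure point. For $F\ge0$, stationarity and the normalization of the eigenfunctions give
\begin{equation}\label{e:transport}
\E\sum_{\psi\text{ with center }0}(F\one_I)(\lambda_\psi)=\E\sum_\psi|\psi(0)|^2(F\one_I)(\lambda_\psi)=\int_IF\,dN .
\end{equation}
By the ergodic theorem, the empirical measure of $(\lambda,\gamma(\lambda),x/L)$ over $\cP_L(I)$, divided by $L$, converges to the image of $dN|_I\otimes ds$. By dominated convergence,
\begin{equation}\label{e:leak}
\E\sum_{\psi\in\cP_L(I)}\|\one_{\Z\setminus\bx{1,L}}\psi\|^2=o(L).
\end{equation}

\begin{Pro}\label{p:lower}
Assume $(\mathrm{Loc}_\gamma)$ along $\cL$, and let $\eps>0$. With probability tending to one, all but $\eps L$ elements of $\cP_L(I)$ can be sent injectively to resonances $z\in\cR_L(I)$ in such a way that
\[
|z-\lambda|\le e^{-2\gamma(\lambda)d(x)+\eps L}.
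\]
In particular, $L^{-1}\cN_L(I,c)\ge\cN(I,c;\gamma)-o(1)$ in probability.
\end{Pro}

\begin{proof}
Let $\delta>0$ be small. Discard the eigenfunctions that are not $(\delta,L)$-localized at their centers. Discard also those with $\gamma(\lambda)d(x)\le2\delta L$, and those with $\lambda$ within $\delta$ of an endpoint of $I$. For small $\delta$, this removes fewer than $\eps L/2$ of them, with probability tending to one.

Each remaining eigenfunction satisfies the hypothesis of Lemma~\ref{l:quasi} with $\eta=Ce^{-2\gamma(\lambda)d(x)+2\delta L}$. Join it to all the resonances in its disc. By the lemma and \eqref{e:leak}, every subfamily $\mathcal A$ is joined to at least $\#\mathcal A-o(L)$ resonances, with the same $o(L)$ for all $\mathcal A$. Hall's marriage theorem, in its version with a defect, gives the injection.

The last assertion follows from $\Gamma(z)\le|z-\lambda|$ and the equidistribution above.
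\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:match}]
Use Proposition~\ref{p:lower} with $\gamma=\rho$. By Theorem~\ref{t:weyl}, at most $2\eps L$ elements of $\cR_L(I)$ stay unmatched, with probability tending to one.

Put $y(z)=-L^{-1}\log\Gamma(z)$ and $y_0(\psi)=2\rho(\lambda)d(x)/L$. Matched pairs satisfy $y\ge y_0-\eps$. By Theorem~\ref{t:upper}, we have $0\le y\le C$ and, in probability,
\[
\frac1L\sum_{\cR_L(I)}y=\int_0^C\frac{\cN_L(I,c)}L\,dc\le\frac12\int_I\rho\,dN+o(1).
\]
On the other hand, $L^{-1}\sum_{\cP_L(I)}y_0\to\frac12\int_I\rho\,dN$. So the nonnegative numbers $y-y_0+\eps$ sum to $O(\eps L)$ over the matched pairs. All but $O(\sqrt\eps L)$ of them are therefore at most $\sqrt\eps$. It remains to let $\eps$ tend to $0$ slowly with $L$.
\end{proof}

Theorem~\ref{t:A} follows from Theorems~\ref{t:weyl}, \ref{t:global} and \ref{t:upper} and Proposition~\ref{p:lower}.

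\section{Resonances in the quasi-periodic case}\label{s:qp}
Here $\rho$ is continuous, and the Birkhoff averages of continuous functions converge uniformly. So \eqref{e:subadd} gives, for each $\delta>0$,
\begin{equation}\label{e:unif}
\|M_{[1,k]}(\theta,E)\|\le C_\delta\,e^{(\rho(E)+\delta)k}\qquad(\theta\in\T,\ E\in I',\ k\ge1).
\end{equation}

\subsection{Counting singular sites}
Fix $E\in I$ and write $\rho=\rho(E)$. Call a site $x$ \emph{$(\delta,\ell)$-singular} if
\[
\|M_{[a+1,a+\ell]}(\theta,E)\|<e^{(\rho-\delta)\ell},\qquad a=x-\lfloor\ell/2\rfloor .
\]
The entries of a transfer matrix are, up to sign, the determinants of $H_\theta-E$ on the interval and on the intervals obtained by deleting one or both endpoints. If $x$ is not singular, one of these four determinants has modulus at least $\frac12e^{(\rho-\delta)\ell}$. Cramer's rule and \eqref{e:unif} then show that, for large $\ell$, every solution satisfies
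\begin{equation}\label{e:reg}
|\psi(x)|\le e^{-(\rho-3\delta)\ell/2}\max_{|y-x|\le\ell/2+3}|\psi(y)|.
\end{equation}

\begin{Le}\label{l:count}
Assume $\beta=0$ and let $0<\delta<1$. There is an $R$ such that the following holds for every $K$ and all large $\ell$, uniformly in $\theta$ and in $E\in I$. No interval of $K\ell$ sites contains $R$ $(\delta,\ell)$-singular sites at mutual distances at least $\ell$.
\end{Le}

\begin{proof}
The function $F(\theta)=M_{[1,\ell]}(\theta,E)$ is holomorphic and bounded by $e^{C_1\ell}$ in a strip $|\im\theta|\le h$. A real shift by $\alpha$ changes its norm by at most a factor $C_0\ge e$. Put $\delta'=\delta/(2\log C_0)$, and choose an even $R$ with $\pi hR\delta'/2\ge C_1+1$.

Choose $q=q_j$ with $q_j\le\delta'\ell<q_{j+1}$. Let $s$ be the largest multiple of $q$ not exceeding $\delta'\ell$, so that $s\ge\delta'\ell/2$. Each singular site yields a run of $s$ consecutive points of the orbit on which $\|F\|\le e^{(\rho-\delta/2)\ell}$. If the lemma fails, we get $Rs$ distinct such points $\theta_i$. Set
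\[
P(\theta)=\prod_i2\sin\pi(\theta-\theta_i).
\]
This function has period $1$. We need three estimates on it:
\begin{itemize}
\item[(a)] $|P|\le e^{o(\ell)}$ on $\R$, also after any one factor is deleted;
\item[(b)] $|P|\ge e^{\pi hRs-o(\ell)}$ on the lines $\im\theta=\pm h$;
\item[(c)] $|P'(\theta_i)|\ge e^{-o(\ell)}$ for all $i$.
\end{itemize}
The mean of $\log|2\sin\pi(\cdot+iy)|$ over $\T$ is $\pi|y|$. So (a) and (b) follow from unique ergodicity applied to each run. For (a), one first truncates the logarithm from below.

For (c), cut the runs into blocks of $q$ consecutive points. In each block, omit the point closest to $\theta_i$. The sum of $\log|2\sin\pi(\theta_i-\cdot)|$ over the rest of the block is at least $-C\log q$, by \cite[Lemma 9.7]{AJ}.

It remains to bound the omitted terms. The points of one run are $1/(2q_{j+1})$-separated, so all but one of them are at distance at least $1/(4q_{j+1})$ from $\theta_i$. The remaining point is either $\theta_i$ itself or at distance at least $e^{-o(\ell)}$ from it. Indeed, $\beta=0$, and the orbit indices differ by at most $(K+1)\ell$. Altogether,
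\[
\log|P'(\theta_i)|\ge-R\frac sq\big(C\log q+\log4q_{j+1}\big)-o(\ell)=-o(\ell),
\]
again because $\beta=0$.

For real $\theta$, apply the residue theorem to $\zeta\mapsto F(\zeta)P(\zeta)^{-1}\pi\cot\pi(\zeta-\theta)$ on the cylinder $|\im\zeta|\le h$. By (a)--(c),
\[
\|F(\theta)\|\le e^{o(\ell)}\big(e^{(\rho-\delta/2)\ell}+e^{C_1\ell-\pi hRs}\big)\le e^{(\rho-\delta/2)\ell+o(\ell)}.
\]
This contradicts $\int_\T\log\|F\|\ge\rho\ell$, which holds by subadditivity.
\end{proof}

\begin{Le}\label{l:scales}
Assume $\beta=0$ and let $\eps>0$. There is a $C_\eps$ such that the following holds for every $\Lambda>1$ and all large $L_0$, uniformly in $\theta$, $x$ and $E\in I$. Let $\psi$ be a solution at energy $E$ on $\{|y-x|\le4\Lambda L_0\}$, with $|\psi|\le1$. Then $\psi$ is $(\eps,L)$-localized at $x$, with rate $\rho$, for all $L\in[L_0,\Lambda L_0]$ outside a set on which $\sum1/L\le C_\eps$.
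\end{Le}

\begin{proof}
Let $\delta$ be small and $\ell=\lfloor\delta L_0\rfloor$. By Lemma~\ref{l:count}, the singular sites within distance $3\Lambda L_0$ of $x$ lie in at most $R$ intervals of radius $\ell$.

Call $L$ \emph{bad} if some singular site $y$ satisfies $2\delta L\le|y-x|\le3L$. An interval centered at distance $D$ from $x$ can make $L$ bad only if $D/4\le L\le D/\delta$. So the sum of $1/L$ over the bad lengths is at most $R(1+\log(4/\delta))$.

Suppose that $L$ is not bad and that $2\delta L\le|y-x|\le L+1$. Starting at $y$, we can iterate \eqref{e:reg} at least $\lfloor(|y-x|-2\delta L)/(\ell/2+3)\rfloor$ times before leaving the region free of singular sites. This gives
\[
|\psi(y)|\le e^{-\rho|y-x|+C\delta L}.
\]
The same bound is trivial if $|y-x|<2\delta L$ or $\rho\le3\delta$. Choose $\delta$ with $C\delta\le\eps$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:arith}(1)}
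Fix $I$, $c$, $\eps$ and $\Lambda$. Let $(\psi_k,\lambda_k)$ be an orthonormal eigenbasis of $H_\theta$ restricted to $\bx{1,L_0^2}$. Let $X$ be the set of sites of this box at distance more than $4\Lambda L_0$ from its complement. For $L\in[L_0,\Lambda L_0]$, put
\[
W(L)=L_0^{-2}\,\E\sum_{x\in X}\sum_{\lambda_k\in I}|\psi_k(x)|^2\,\one\{\psi_k\text{ is not }(\eps,L)\text{-localized at }x\}.
\]
Since $\sum_k|\psi_k(x)|^2=1$, Lemma~\ref{l:scales} gives $\sum_LW(L)/L\le C_\eps$.

Consider a sample $Q=a+\bx{1,L}\subset X$. Apply Lemma~\ref{l:quasi} to it with $\eta_k=L^{-8}e^{-cL}$, using all the $\psi_k$ that satisfy its hypothesis. This family contains every $\psi_k$ with $\lambda_k\in I$ that is $(\eps,L)$-localized at some $x\in Q$ with $2\rho(\lambda_k)d(x-a)>(c+3\eps)L$.

The convergence \eqref{e:equi} also holds for the spectral measures of the box at the sites of $Q$, uniformly in $\theta$ and $a$, with the same proof. The law of the resonances of the sample $Q$ does not depend on $a$. Averaging over $\theta$ and $a$, we obtain
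\[
L^{-1}\E\,\cN_L(I_\eps,c)\ge\cN(I,c+3\eps;\rho)-2W(L)-o(1)\qquad(L_0\to\infty).
\]
Let $D_L=\E|L^{-1}\cN_L(I,c)-\cN(I,c;\rho)|$. By Theorems~\ref{t:weyl} and~\ref{t:upper}, $D_L\le\kappa(\eps)+2W(L)+o(1)$, where $\kappa(\eps)\to0$ as $\eps\to0$. Hence
\[
\limsup_{L_0\to\infty}\frac1{\log\Lambda}\sum_{L_0\le L\le\Lambda L_0}\frac{D_L}L\le\kappa(\eps)+\frac{2C_\eps}{\log\Lambda}.
\]
Sum over consecutive ranges of this form, then let $\Lambda\to\infty$ and $\eps\to0$. This shows that $D_L\to0$ in logarithmic mean.

A diagonal argument gives one set of logarithmic density one that works for a countable dense family of pairs $(I,c)$. By monotonicity in $I$ and $c$, it works for all of them.\qed

\subsection{The proof of Theorem~\ref{t:arith}(2)}
Take a subsequence along which $q_j^{-1}\log q_{j+1}\to\beta$. Let $\cL'$ be the set of integers in the corresponding intervals $[q_j^2,e^{\sqrt{q_j}}]$. It has upper logarithmic density one. By Proposition~\ref{p:upper}, it suffices to check \eqref{e:growth} with $\gamma=(\rho-\beta)_+$.

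Fix $0<b<\beta$ and $\eps>0$. Let $L\in[q^2,e^{\sqrt q}]$, with $q=q_j$ large. On $\bx{1,L}$, the potential is within $CL/q_{j+1}\le e^{-bq}$ of the $q$-periodic potential that agrees with it on $\bx{1,q}$.

Let $E\in I'$ be within $e^{-cL}$ of a resonance $z$, and let $u$ be a unit vector with $A(z)u=0$. By \eqref{e:diss}, $\|\Pi u\|^2\le Ce^{-cL}$. Extending $u$ by zero, we get $\|(H_\theta-E)u\|\le Ce^{-cL/2}\le e^{-bq}$. So $E$ is within $2e^{-bq}$ of a point $E'$ in the spectrum of the periodic operator. The eigenvalues of $B=M_{[1,q]}(E')$ then have modulus one.

Let $B_k=M_{[kq+1,(k+1)q]}(E)$, for the blocks contained in the sample. A telescoping sum and \eqref{e:unif} give
\[
\|B_k-B\|\le\sigma:=e^{((\rho(E)-b)_++2\eps)q}.
\]
Work in an orthonormal basis in which $B$ is upper triangular, with upper right entry $t$. The diagonal entries of $B_k$ have modulus at most $2\sigma$. If $|t|\le2\sigma$, then $\|B_k\|\le C\sigma$.

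If $|t|>2\sigma$, the upper right entry of $B_k$ has modulus comparable to $|t|$. Since $\det B_k=1$, its lower left entry is $O(\sigma^2/|t|)$. Conjugating all the $B_k$ by $\operatorname{diag}(1,|t|/\sigma)$ makes all their entries $O(\sigma)$.

In both cases, a product of $l$ of these matrices has norm at most $e^{Cq}(C\sigma)^l$. So the transfer matrix across any $x$ consecutive sites of the sample has norm at most
\[
\exp\big(((\rho(E)-b)_++2\eps)x+o(L)\big).
\]
Letting $b\to\beta$ and $\eps\to0$ gives \eqref{e:growth}.\qed

\subsection{The proof of Theorem~\ref{t:lattice}}
Apply Lemma~\ref{l:scales} to the eigenfunctions with center $0$. By \eqref{e:transport}, the expectation in $(\mathrm{Loc}_\rho)$ tends to zero in logarithmic mean, for each $\eps$. A diagonal argument gives the first assertion.

Up to a null set of phases, enumerate the real eigenfunctions with center $0$ and eigenvalue in $I$ by countably many branches $\theta\in F_i\mapsto(\lambda_i(\theta),\psi_{i,\theta})$. By Lusin's theorem, we may assume that each $F_i$ is compact and that each branch is continuous into $\R\times\ell^2(\Z)$. For $\theta,\theta'\in F_i$,
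\[
(\lambda_i(\theta)-\lambda_i(\theta'))\langle\psi_{i,\theta},\psi_{i,\theta'}\rangle=\langle\psi_{i,\theta},(V_\theta-V_{\theta'})\psi_{i,\theta'}\rangle .
\]
By Whitney's theorem, $\lambda_i$ is therefore the restriction of a $C^1$ function. On $F_i$, its derivative is $\sum_xv'(\theta+x\alpha)\psi_{i,\theta}(x)^2$, which is bounded by $\|v'\|_\infty$.

By \eqref{e:transport}, $N|_I$ is the sum of the images of Lebesgue measure under the branches. The critical values form a null set, by Sard's lemma. For almost every $E$, let $\theta_i(E)$ run over the solutions of $\lambda_i(\theta)=E$ on all the branches, and let $s_i(E)$ be the derivatives there. The change of variables formula gives $n(E)=\sum_i|s_i(E)|^{-1}$. In particular, there are at most $n(E)\|v'\|_\infty$ solutions.

For almost every $E$, each $\theta_i(E)$ is also a density point of the domain of its branch. Let $J$ be a bounded interval. Then $N(E+J/L)=(n(E)|J|+o(1))/L$. Hence the set of points of all the branches whose eigenvalue lies in $E+J/L$ differs by a set of measure $o(1/L)$ from the disjoint union of the intervals $\theta_i+J/(s_iL)$.

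An eigenfunction of $H_\theta$ with center $x$ is a translate of an eigenfunction of $H_{\theta+x\alpha}$ with center $0$. Take a union bound over $x\in\bx{1,L}$. With probability tending to one, the elements of $\cP_L(I)$ with eigenvalue in $E+J/L$ correspond to the triples $(i,x,k)$ such that $s_iL(\theta+x\alpha+k-\theta_i)\in J$. Their eigenvalues satisfy
\[
L(\lambda-E)=s_iL(\theta+x\alpha+k-\theta_i)+o(1),
\]
and their expected number is bounded.

Finally, apply Theorem~\ref{t:match}. After discarding $o(L)$ further pairs, we may assume that $|z-\lambda|=o(1/L)$ for all matched pairs. The energies $E$ that lie within $O(1/L)$ of a discarded eigenvalue or resonance form a set of measure $o(1)$. Since $\rho$ is continuous, the theorem follows.\qed

\subsection{The proof of Theorem~\ref{t:B}}
We use the following facts about the almost Mathieu operator, valid for every irrational $\alpha$.
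\begin{itemize}
\item On $\Sigma$, one has $\rho=\max(\log g,0)$ \cite{BJ}.
\item For $g<1$, the spectrum is purely absolutely continuous for almost every $\theta$ \cite{AD}.
\item For $g=1$, $\Sigma$ has Lebesgue measure zero \cite{La,AK}.
\item For $\log g>\beta$ and almost every $\theta$, the spectrum is pure point, and each eigenfunction satisfies $\limsup_{|y|\to\infty}|y|^{-1}\log|\psi(y)|\le-(\log g-\beta)$ \cite{JL}.
\end{itemize}
The first three facts identify $N_{ac}$, and Theorem~\ref{t:global} gives the statements on typical widths.

Let $g\ge1$. If $\log g>\beta$, then $(\mathrm{Loc}_\gamma)$ holds along all lengths with $\gamma=\log g-\beta$. Proposition~\ref{p:lower} then gives the lower bound on the lower limit. If $\log g\le\beta$, that lower bound is trivial. The upper bound follows from Theorem~\ref{t:arith}(2) when $\beta>0$. When $\beta=0$ it follows from Theorem~\ref{t:upper}, along all lengths.\qed

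\end{document}
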